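\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{Id}}
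\newcommand{\prim}{\mathrm{prim}}

\title{Categorical Torelli for quartic hypersurfaces via Koszul relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\PP^{4k+1}$, $k\geq1$, be a smooth quartic. Lin and Zhang proved that $X$ can be recovered from its Kuznetsov component, by treating a general quartic first and then deforming equivalences. We give a short direct proof, which is the same for all $k$ and all smooth quartics. It uses no genericity condition, deformation theory or moduli space. The main step shows, from the Koszul relations among the partial derivatives and unique factorization, that every smooth quartic of dimension at least two is determined by its even Jacobian algebra. We also give a short proof, with an explicit bound, of the theorem of Lin and Zhang on the finiteness of Fourier--Mukai partners in the Calabi--Yau case.
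\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
By a theorem of Bondal and Orlov, a smooth Fano variety can be reconstructed from its derived category \cite{BO01}. For a smooth complex hypersurface $X\subset\PP^{M-1}$ of degree $3\leq d<M$, the \emph{categorical Torelli problem} asks whether the \emph{Kuznetsov component}
\[
 \Ku(X)=\langle\OO_X,\OO_X(1),\dots,\OO_X(M-d-1)\rangle^\perp\subset\mathrm D^{\mathrm b}(X)
\]
is already enough. As in \cite{LZ26}, an \emph{equivalence} of such components means a $\C$-linear Fourier--Mukai equivalence of their dg enhancements. No compatibility with $\OO(1)$ is assumed. A \emph{Fourier--Mukai partner} of $X$ is a smooth hypersurface $Y\subset\PP^{M-1}$ of degree $d$ with $\Ku(Y)\simeq\Ku(X)$.

Let $R_f$ be the Jacobian ring of an equation $f$ of $X$, and put $e=\gcd(d,M)$. Unless $X$ is a cubic fourfold, the category determines the subalgebra $R_f^{(e)}=\bigoplus_a(R_f)_{ae}$ \cite{LRZ26}. The difficulty is to recover the presentation of this abstract algebra by polynomials. Following Donagi, such a presentation is called a \emph{polynomial structure}.

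\subsection{Previous results}
Polynomial structures arose in the classical generic Torelli problem. For $d\nmid M$ they were recovered by Donagi \cite{Don83} and by Cox and Green \cite{CG90}, apart from one series: quartics in $\PP^{4k+1}$, where $e=2$. Voisin treated the general quartic in this series for large $k$ \cite{Voi22}. On the categorical side, the Jacobian ring was found inside the Kuznetsov component by Ballard, Favero and Katzarkov \cite{BFK14} and by Huybrechts and Rennemo \cite{HR19}. After work of Pirozhkov \cite{Pir24} and of Lin and Zhang \cite{LZ25}, categorical Torelli for $d\nmid M$ was proved by Lin, Rennemo and Zhang, with the same exceptional series \cite[Theorem~3.12]{LRZ26}.

Lin and Zhang settled that series in \cite{LZ26}, which is the work closest to ours. Their proof has two parts. First they show that the Jacobian ideal of a general quartic contains no nonzero element $ab-c^2$ with $a,b,c$ quadrics. This singles out the equations of the Veronese variety among the relations of $R_f^{(2)}$. It requires dimension estimates over strata of matrices, with separate computations for $M=6$ and $M=10$, and it fails for special quartics such as the Fermat quartic. To reach all quartics they then prove a deformation theorem for equivalences. This part uses obstruction theory for perfect complexes, the algebraic stack of complexes, a comparison of geometric and categorical deformations, and separatedness of the moduli of hypersurfaces.

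\subsection{Main results}
Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.1]{LZ26}}]\label{thm:quartic}
Let $k\geq1$. Two smooth quartic hypersurfaces in $\PP^{4k+1}_\C$ with equivalent Kuznetsov components are projectively isomorphic.
\end{theorem}

We replace both parts of the original proof by one elementary argument, Proposition~\ref{prop:minors}. It gives the following algebraic statement.

\begin{theorem}\label{thm:even}
Let $f$ and $g$ define smooth quartics in $\PP^{M-1}$, where $M\geq4$. Every isomorphism of graded algebras $R_g^{(2)}\to R_f^{(2)}$ is induced by a linear change of variables. If there is such an isomorphism, the two quartics are projectively isomorphic.
\end{theorem}

For $M=4k+2$ and general $f$, this reconstruction is \cite[Theorem~4.4]{LZ26}. Theorem~\ref{thm:even} also answers, for quartics in projective space, the first question of \cite[Section~1.5]{LRZ26}.

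Deformation of equivalences can likewise be removed from the finiteness theorem \cite[Theorem~1.3]{LZ26}. We prove it in the following explicit form.

\begin{theorem}\label{thm:finite}
Let $M=md$ with $d\geq3$, $m\geq2$ and $(d,m)\neq(3,2)$, and put $N=\binom{M+d-1}{d}$. Up to projective isomorphism, a smooth hypersurface of degree $d$ in $\PP^{M-1}$ has at most $2^{N^2}$ Fourier--Mukai partners.
\end{theorem}

The classical generic Torelli theorem \cite[Theorem~1.2]{LZ26} follows from our reconstruction by the usual reduction; see Appendix~\ref{app:generic}. We do not reprove the large-degree theorem or the deformation theorem itself \cite[Theorems~1.4 and~1.7]{LZ26}. No result of \cite{LZ26} is used in our proofs.

\subsection{Outline of the proofs}
The first and last steps of the proof of Theorem~\ref{thm:quartic} are the standard ones, shared with \cite{LRZ26,LZ26}. An equivalence identifies the products of quadrics in the two Jacobian rings, and by a lemma of Donagi a hypersurface is determined by its Jacobian ideal.

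Between these steps we have a linear automorphism $\varphi$ of the space of quadrics, and the $2\times2$ minors of the symmetric matrix $Q=(\varphi(x_ix_j))$ lie in a Jacobian ideal. We must show that they vanish. A single minor cannot show this, since the Jacobian ideal may contain elements $ab-c^2$. We therefore use the relations among the minors. Comparing them with the Koszul relations among the partial derivatives, we find that all the minors have a common factor $h$ of degree at least three. If $Q$ has rank $r$, then $h^{r-1}$ divides its $r\times r$ minors, and a comparison of degrees leaves only $r=1$.

For Theorem~\ref{thm:finite}, each partner of $X$ gives a $\GL_M$-orbit in an affine scheme cut out by quadrics. A tangent space computation shows that the closure of this orbit is an irreducible component, and B\'ezout's theorem bounds the number of components.

\subsection{Organization}
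Section~\ref{sec:jacobian} contains the two standard steps. Theorems~\ref{thm:quartic} and~\ref{thm:even} are proved in Section~\ref{sec:quartics}, and nothing after that section is needed for them. Section~\ref{sec:finite} treats Theorem~\ref{thm:finite}, and Appendix~\ref{app:generic} the classical problem.

\section{Kuznetsov components and Jacobian rings}\label{sec:jacobian}

This section collects known material. Let $V$ be a complex vector space with basis $x_1,\dots,x_M$, and let $S=\Sym V$. For $f\in S_d$ we write $X_f\subset\PP^{M-1}$ for its zero locus and put
\[
 J_f=(\partial_1f,\dots,\partial_Mf),\qquad R_f=S/J_f.
\]
When $X_f$ is smooth, the partial derivatives are a regular sequence. An endomorphism $A$ of $V$ extends to a derivation $D_A$ of $S$, and $(J_f)_d=\{D_Af:A\in\End V\}$. For $\lambda\in\GL(V)$ we have $\lambda(J_f)=J_{\lambda f}$.

\subsection{From the category to the Jacobian ring}
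Functors are regarded as bimodules. For an endofunctor $T$, horizontal composition makes $\bigoplus_{a\geq0}\Hom(\Id,T^a)$ a graded algebra. The following theorem is our only input on Kuznetsov components.

\begin{theorem}[\cite{Orl09,BFK14,FK18}]\label{thm:mf}
Let $X=X_f$ be smooth of degree $3\leq d<M$. Then $\Ku(X)$ is dg equivalent to the category of graded matrix factorizations of $f$, and the grading shift $\rho_X$ has the following properties.
\begin{enumerate}
\item One has $\rho_X^d\simeq[2]$, and the Serre functor is $\mathsf S_X\simeq\rho_X^{-M}[M]$.
\item There is an injective homomorphism of graded algebras $R_f\to\bigoplus_{t\geq0}\Hom(\Id,\rho_X^t)$, which is bijective in each degree $t\neq M(d-2)/2$.
\end{enumerate}
\end{theorem}

The equivalence is Orlov's theorem, in the dg form of \cite[Theorem~6.13]{BFK14}, and the Serre functor is computed in \cite[Theorem~1.2]{FK18}. Part~(ii) comes from \cite[Theorem~5.39]{BFK14}: the identity of $\mu_d$ contributes the subalgebra $R_f$, and the other elements contribute only when $t+M-dM/2=0$. These statements are assembled in \cite[Theorem~2.1, Proposition~2.2, Theorem~3.5 and Remarks~3.6--3.7]{LRZ26}.

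\begin{definition}
A linear isomorphism $\varphi:(R_g)_e\to(R_f)_e$ is \emph{multiplicative} if there is a linear isomorphism $\varphi_2:(R_g)_{2e}\to(R_f)_{2e}$ with $\varphi_2(uv)=\varphi(u)\varphi(v)$ for all $u,v\in(R_g)_e$.
\end{definition}

\begin{proposition}[\cite{LRZ26}]\label{prop:category}
Let $X=X_f$ and $Y=X_g$ be smooth of degree $3\leq d<M$, with $(d,M)\neq(3,6)$, and put $e=\gcd(d,M)$. If $\Ku(Y)\simeq\Ku(X)$, there is a multiplicative isomorphism $(R_g)_e\to(R_f)_e$.
\end{proposition}

\begin{proof}
Choose integers $i,j$ with $e=id-jM$. By Theorem~\ref{thm:mf}(i), $\rho_X^e\simeq\mathsf S_X^j[2i-jM]$, and likewise for $Y$. An equivalence $\Phi$ commutes with Serre functors and shifts, so there is an isomorphism $\theta:\Phi\rho_Y^e\Phi^{-1}\simeq\rho_X^e$. Conjugation by $\Phi$, followed by the horizontal powers of $\theta$, is an isomorphism of graded algebras
\[
 \bigoplus_{a\geq0}\Hom(\Id,\rho_Y^{ae})\simeq\bigoplus_{a\geq0}\Hom(\Id,\rho_X^{ae}).
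\]
We have $e\leq M/2\leq M(d-2)/2$, with equality throughout only if $(d,M)=(3,6)$. So by Theorem~\ref{thm:mf}(ii) the summands with $a=1$ are $(R_g)_e$ and $(R_f)_e$. Their products span $(R_g)_{2e}$ and $(R_f)_{2e}$ respectively.
\end{proof}

\subsection{From the Jacobian ideal to the hypersurface}
The next lemma is Donagi's form of the Mather--Yau theorem \cite[Proposition~1.1]{Don83}. We recall the argument, which needs only the degree-$d$ part of the ideal.

\begin{lemma}\label{lem:donagi}
If $f,g\in S_d$ and $(J_f)_d=(J_g)_d$, then $g\in\GL(V)\cdot f$.
\end{lemma}

\begin{proof}
Call the common subspace $T$; it contains $f$ and $g$ by Euler's identity. Put $f_t=(1-t)f+tg$. The linear map $\End V\to T$, $A\mapsto D_Af_t$, is surjective for $t=0,1$, hence for all but finitely many $t\in\C$. Choose a smooth path $t(s)$, $0\leq s\leq1$, from $0$ to $1$ avoiding the exceptions, and put $F_s=f_{t(s)}$. Since $F_s'\in T$, we can write $F'_s=D_{A_s}F_s$ with $A_s$ continuous in $s$, for instance by taking the solution of least norm. Let $\gamma_s\in\GL(V)$ solve $\gamma_s'=A_s\gamma_s$ with $\gamma_0=\Id$. Then $\gamma_sf$ and $F_s$ satisfy the same linear differential equation and agree at $s=0$. Hence $g=\gamma_1f$.
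\end{proof}

\section{Quartic hypersurfaces}\label{sec:quartics}

Subsection~\ref{subsec:minors} contains the main argument of the paper. Theorems~\ref{thm:quartic} and~\ref{thm:even} are deduced from it in Subsection~\ref{subsec:torelli}.

\subsection{Symmetric matrices of rank one modulo cubics}\label{subsec:minors}

\begin{proposition}\label{prop:minors}
Let $M\geq4$, and let $J\subset S$ be the ideal generated by a regular sequence of cubic forms $p_1,\dots,p_n$. Let $\varphi$ be a linear automorphism of $S_2$ such that
\[
 \Delta(x,y;z,w):=\varphi(xz)\varphi(yw)-\varphi(xw)\varphi(yz)\in J\qquad\text{for all }x,y,z,w\in V.
\]
Then there is $\lambda\in\GL(V)$ with $\varphi(xy)=\lambda(x)\lambda(y)$ for all $x,y\in V$.
\end{proposition}

\begin{proof}
The relations among the $p_i$ are generated by the Koszul relations, so
\begin{equation}\label{eq:koszul}
 \sum_ia_ip_i=0\quad\Longrightarrow\quad a_i\in J\ \text{ for all }i.
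\end{equation}
In particular, there is no nonzero relation with linear or quadratic coefficients. Hence
\[
 \Delta(x,y;z,w)=\sum_ip_i\,L_i(x,y;z,w)
\]
for unique linear forms $L_i(x,y;z,w)$. By uniqueness, each $L_i$ vanishes wherever $\Delta$ does and inherits its symmetries: it is $\C$-multilinear, alternating in $(x,y)$ and in $(z,w)$, and unchanged when the two pairs are exchanged.

We work in the exterior algebra $\bigwedge V^*\otimes S$ over $S$. For $x\in V$, let $Q(x)$ be the $1$-form $z\mapsto\varphi(xz)$, that is,
\[
 Q(x)=\sum_lx_l^*\otimes\varphi(xx_l).
\]
Write $\Delta(x,y)$ and $L_i(x,y)$ for the $2$-forms obtained by fixing the first pair of arguments. Then
\begin{equation}\label{eq:wedge}
 Q(x)\wedge Q(y)=\Delta(x,y)=\sum_ip_i\,L_i(x,y).
\end{equation}

\smallskip\noindent\emph{Step 1: the coefficients satisfy the relations of the minors.} We claim that
\begin{equation}\label{eq:annihilate}
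 Q(x)\wedge L_i(x,y)=0=Q(y)\wedge L_i(x,y)\qquad\text{for all }i,x,y.
\end{equation}
Since $L_i$ is alternating, it suffices to prove the first equality, and we may assume $x\neq0$. Wedging \eqref{eq:wedge} with $Q(x)$ gives $\sum_ip_i\,Q(x)\wedge L_i(x,y)=0$. The coefficients of $Q(x)\wedge L_i(x,y)$ are cubics, and they lie in $J$ by \eqref{eq:koszul}. So
\[
 Q(x)\wedge L_i(x,y)=\sum_jp_j\,c_{ij}\qquad\text{with constant forms }c_{ij}\in\textstyle\bigwedge^3V^*.
\]
Wedging with $Q(x)$ once more gives $\sum_jp_j\,Q(x)\wedge c_{ij}=0$. This relation has quadratic coefficients, so $Q(x)\wedge c_{ij}=0$. As $\varphi$ is injective, the quadrics $\varphi(xx_1),\dots,\varphi(xx_M)$ are linearly independent, and therefore $x_l^*\wedge c_{ij}=0$ for every $l$. Since $M>3$, this forces $c_{ij}=0$ and proves \eqref{eq:annihilate}.

\smallskip\noindent\emph{Step 2: a common factor.} We show that if $\Delta\neq0$, then some form $h$ of degree at least three divides all values of $\Delta$.

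Choose $i$ with $L:=L_i\neq0$, and let $K$ be the fraction field of $S$. Let $\xi=(x,y)$ be a pair with $\Delta(\xi)\neq0$. Then $Q(x)$ and $Q(y)$ are part of a basis of $V^*\otimes K$. Expanding $L(\xi)$ in that basis and using \eqref{eq:annihilate}, we get
\[
 L(\xi)=\mu(\xi)\,\Delta(\xi)\qquad\text{for some }\mu(\xi)\in K.
\]
Both $L$ and $\Delta$ are symmetric in the two pairs, so $\mu(\xi)=\mu(\eta)$ whenever $\Delta(\xi;\eta)\neq0$. If $\Delta(\xi)$ and $\Delta(\xi')$ are nonzero, then $\Delta(\xi;\eta)$ and $\Delta(\xi';\eta)$ are both nonzero for a general $\eta\in V^2$, whence $\mu(\xi)=\mu(\xi')$. Thus $L=\mu\Delta$ for a single nonzero $\mu\in K$.

This $\mu$ is a linear form divided by a quartic. In lowest terms, $\mu=h'/h$ with forms satisfying $\deg h=\deg h'+3$. Since $hL=h'\Delta$, the form $h$ divides all values of $\Delta$.

\smallskip\noindent\emph{Step 3: the rank is one.} Let $r\geq1$ be the rank over $K$ of the symmetric matrix $Q=(\varphi(x_ix_j))$. The matrix $\bigwedge^rQ$ of its $r\times r$ minors is symmetric and has rank one. Divide a nonzero column of $\bigwedge^rQ$ by the greatest common divisor of its entries. The result is a vector $\omega$ of forms of one degree, without common factor, giving the Pl\"ucker coordinates of the column space of $Q$. By symmetry, $\bigwedge^rQ=c\,\omega\,\omega^{\mathsf T}$ for some $c\in K$. The squares of the entries of $\omega$ have no common factor, so $c$ is a polynomial. It is homogeneous, and
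\begin{equation}\label{eq:degrees}
 \deg c+2\deg\omega=2r.
\end{equation}

We claim that $\deg c\geq3(r-1)$. This is clear if $r=1$. Otherwise $\Delta\neq0$, and the form $h$ of Step~2 divides all $2\times2$ minors of $Q$. Let $s$ be an irreducible factor of $h$. The entries of $Q$ span $S_2$, so one of them is a unit in the local ring $S_{(s)}$. Row and column operations with this pivot transform $Q$ into $\diag(1,Q')$, where the entries of $Q'$ are $2\times2$ minors of $Q$ up to units. These operations preserve the ideal of $r\times r$ minors, which is therefore contained in $h^{r-1}S_{(s)}$. This ideal is $cS_{(s)}$. As $s$ was arbitrary, $h^{r-1}$ divides $c$, and the claim follows.

Now \eqref{eq:degrees} gives
\[
 r+2\deg\omega\leq3.
\]
If $\omega$ were constant, the column space of $Q$ would be $U\otimes K$ for a subspace $U\subset V^*$ of dimension $r\leq3<M$. A nonzero $x\in V$ annihilated by $U$ would satisfy $\varphi(xV)=0$, contradicting injectivity. Hence $\deg\omega=1$ and $r=1$, and $c$ is a nonzero constant. Put $\lambda(x_i)=\sqrt c\,\omega_i$. Then $\varphi(xy)=\lambda(x)\lambda(y)$, and $\lambda$ is injective because $\varphi$ is.
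\end{proof}

\subsection{Categorical Torelli for quartics}\label{subsec:torelli}
The Jacobian ideal of a quartic $f$ is generated by cubics, so $(R_f)_2=S_2$.

\begin{corollary}\label{cor:reconstruct}
Let $X_f,X_g\subset\PP^{M-1}$ be smooth quartics with $M\geq4$, and let $\varphi:(R_g)_2\to(R_f)_2$ be a multiplicative isomorphism. Then $\varphi$ is induced by some $\lambda\in\GL(V)$, and $X_f$ and $X_g$ are projectively isomorphic.
\end{corollary}

\begin{proof}
Applying $\varphi_2$ to the identity $(xz)(yw)=(xw)(yz)$ shows that $\varphi$ satisfies the hypothesis of Proposition~\ref{prop:minors} with $J=J_f$. So $\varphi$ is induced by some $\lambda$. Products of quadrics span $S_4$, so $\varphi_2$ sends the class of any quartic $u$ to the class of $\lambda u$. Since $\varphi_2$ is an isomorphism,
\[
 (J_f)_4=\lambda\bigl((J_g)_4\bigr)=(J_{\lambda g})_4.
\]
By Lemma~\ref{lem:donagi}, $f$ and $g$ lie in the same $\GL(V)$-orbit.
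\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
Here $d=4$ and $M=4k+2\geq6$, so $\gcd(d,M)=2$. By Proposition~\ref{prop:category}, an equivalence $\Ku(X_g)\simeq\Ku(X_f)$ gives a multiplicative isomorphism $(R_g)_2\to(R_f)_2$. Corollary~\ref{cor:reconstruct} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The algebra $R_g^{(2)}$ is generated by $(R_g)_2$, and a graded isomorphism restricts to a multiplicative isomorphism on this space. Apply Corollary~\ref{cor:reconstruct}.
\end{proof}

\section{Uniform finiteness in the Calabi--Yau case}\label{sec:finite}

We now turn to Theorem~\ref{thm:finite}. Subsection~\ref{subsec:symmetrizer} recalls the symmetrizer lemma, Subsection~\ref{subsec:rigid} uses it to show that polynomial structures are rigid, and Subsection~\ref{subsec:bound} counts them.

\subsection{The symmetrizer lemma}\label{subsec:symmetrizer}
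Let $R$ be the Jacobian ring of a smooth hypersurface of degree $d\geq3$, and put $\sigma=M(d-2)$. Consider the Koszul complex $\bigwedge^\bullet V^*\otimes R$, whose differential is the wedge product with $\sum_lx_l^*\otimes x_l$. Under $\bigwedge^pV^*\simeq\bigwedge^{M-p}V$, its $p$-th cohomology is $\Tor^S_{M-p}(\C,R)$. The Koszul resolution of $R$ shows that this group is concentrated in degree $(M-p)(d-1)$. Therefore
\begin{equation}\label{eq:exact}
 \text{the complex is exact at }\textstyle\bigwedge^pV^*\otimes R_j\text{ unless }j=(M-p)(d-2).
\end{equation}
Repeated use of the case $p=0$ gives
\begin{equation}\label{eq:socle}
 \zeta\in R_j,\quad S_a\,\zeta=0,\quad a+j\leq\sigma\quad\Longrightarrow\quad\zeta=0.
\end{equation}
The following is a version of the symmetrizer lemma of Donagi and Green \cite{Don83,DG84}.

\begin{lemma}\label{lem:symmetrizer}
Let $1\leq a\leq b<(M-1)(d-2)$, and let $E:S_a\to R_b$ be linear. Assume one of the following:
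\begin{enumerate}
\item $xE(yw)=yE(xw)$ for all $x,y\in V$ and $w\in S_{a-1}$;
\item $a+b<\sigma$, and $vE(u)=uE(v)$ for all $u,v\in S_a$.
\end{enumerate}
Then $E$ is multiplication by a unique element of $R_{b-a}$.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{eq:socle}. Under (ii), every $v\in S_a$ annihilates $xE(yw)-yE(xw)$, so \eqref{eq:socle} gives (i). Under (i), the map $y\mapsto E(yw)$ is a $1$-cocycle for each $w$. By \eqref{eq:exact}, $E(yw)=yE'(w)$ for a unique linear map $E':S_{a-1}\to R_{b-1}$. If $a=1$ we are done. Otherwise $xE'(yw')=E(xyw')=yE'(xw')$ for $w'\in S_{a-2}$, and we conclude by induction on $a$.
\end{proof}

\subsection{Rigidity of the polynomial structure}\label{subsec:rigid}
Let $d$ and $M$ be as in Theorem~\ref{thm:finite}. Then
\begin{equation}\label{eq:range}
 \sigma\geq3d,\qquad(M-1)(d-2)>d+1,\qquad(M-2)(d-2)>2.
\end{equation}
Voisin proved that the polynomial structure of $R^{(d)}$ is rigid for a general equation, under lower bounds on $d$ and $M$ \cite[Section~1.2]{Voi22}. Lin and Zhang obtained a generic statement in the present range by computing near the Fermat equation \cite[Section~5]{LZ26}. The next proposition holds for every smooth hypersurface.

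\begin{proposition}\label{prop:rigid}
Let $D:S_d\to R_d$ be a linear map such that
\begin{equation}\label{eq:tangent}
 yv\,D(xu)+xu\,D(yv)=yu\,D(xv)+xv\,D(yu)\quad\text{in }R_{2d}
\end{equation}
for all $x,y\in V$ and $u,v\in S_{d-1}$. Then $D$ is induced by $D_A$ for some $A\in\End V$.
\end{proposition}

\begin{proof}
All degree conditions below hold by \eqref{eq:range}. Put $E_{x,y}(u)=yD(xu)-xD(yu)\in R_{d+1}$. Equation \eqref{eq:tangent} reads $vE_{x,y}(u)=uE_{x,y}(v)$. By Lemma~\ref{lem:symmetrizer}(ii), $E_{x,y}(u)=u\,\varepsilon(x,y)$ for a unique $\varepsilon\in\bigwedge^2V^*\otimes R_2$. From the definition, $xE_{y,z}+yE_{z,x}+zE_{x,y}=0$, so \eqref{eq:socle} gives
\[
 x\,\varepsilon(y,z)+y\,\varepsilon(z,x)+z\,\varepsilon(x,y)=0\quad\text{in }R_3.
\]
Thus $\varepsilon$ is a $2$-cocycle. By \eqref{eq:exact}, $\varepsilon(x,y)=yA(x)-xA(y)$ for a linear map $A:V\to R_1=V$. The Leibniz rule gives $yD_A(xu)-xD_A(yu)=u\,\varepsilon(x,y)$. Hence $D-D_A$ satisfies Lemma~\ref{lem:symmetrizer}(i) with $a=b=d$, and is multiplication by a constant $t$. Replace $A$ by $A+(t/d)\Id$.
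\end{proof}

\subsection{An explicit bound}\label{subsec:bound}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Fix a smooth hypersurface $X_f$. Let $Z\subset\Hom(S_d,(R_f)_d)$ be the closed subscheme defined by the quadratic equations
\[
 \psi(xu)\psi(yv)=\psi(xv)\psi(yu)\quad\text{in }(R_f)_{2d}\qquad(x,y\in V,\ u,v\in S_{d-1}).
\]
The group $\GL(V)$ acts on $Z$ by precomposition.

\smallskip\noindent\emph{Step 1: partners give components.} Let $X_g$ be a partner of $X_f$. Proposition~\ref{prop:category} provides a multiplicative isomorphism $\varphi:(R_g)_d\to(R_f)_d$. Its composite with $S_d\to(R_g)_d$ is a point $\psi_g\in Z$ with kernel $(J_g)_d$. Because $\varphi$ is multiplicative, the tangent space of $Z$ at $\psi_g$ consists of the maps $\varphi\circ D$ with $D$ satisfying \eqref{eq:tangent} in $R_g$. By Proposition~\ref{prop:rigid}, these are the maps $\psi_g\circ D_A$, which are tangent to the orbit of $\psi_g$. So the dimension of $Z$ at $\psi_g$ is at most that of the orbit, and the closure of the orbit is an irreducible component of $Z$.

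Suppose that $X_g$ and $X_{g'}$ give the same component. An orbit is open in its closure, so the two orbits coincide. Then $(J_g)_d$ and $(J_{g'})_d$ differ by an element of $\GL(V)$, and $X_g$ and $X_{g'}$ are projectively isomorphic by Lemma~\ref{lem:donagi}.

\smallskip\noindent\emph{Step 2: counting components.} Give an irreducible subvariety $W$ of affine space the weight $2^{\dim W}\deg W\geq1$. By B\'ezout's theorem, replacing $W$ by the irreducible components of its intersection with a quadric does not increase the total weight. The ambient space of $Z$ has weight at most $2^{N^2}$. Imposing a finite set of defining quadrics one at a time shows that $Z$ has at most $2^{N^2}$ irreducible components.
\end{proof}

\appendix
\section{Generic Torelli for quartics}\label{app:generic}

Donagi's symmetrizer construction \cite{Don83} turns Corollary~\ref{cor:reconstruct} into a statement about infinitesimal variations of Hodge structure. In contrast to \cite[Appendix~A]{LZ26}, neither quartic in the next proposition has to be general.

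\begin{proposition}\label{prop:ivhs}
Let $X_f,X_g\subset\PP^{M-1}$ be smooth quartics with $M\geq4$. Suppose that there are linear isomorphisms $\alpha_j:(R_g)_j\to(R_f)_j$, $j=2,4,6$, with $\alpha_6(uv)=\alpha_2(u)\alpha_4(v)$ for all $u\in(R_g)_2$ and $v\in(R_g)_4$. Then $X_f$ and $X_g$ are projectively isomorphic.
\end{proposition}

\begin{proof}
For $q\in S_2$, define $E_q:S_2\to(R_f)_4$ by $E_q(\alpha_2(u))=\alpha_4(qu)$. The product $\alpha_2(v)E_q(\alpha_2(u))=\alpha_6(quv)$ is symmetric in $u,v\in S_2$. By Lemma~\ref{lem:symmetrizer}(ii) with $(a,b)=(2,4)$, there is a unique linear map $\beta:S_2\to(R_f)_2$ with $\alpha_4(qu)=\beta(q)\alpha_2(u)$. The left side is symmetric in $q$ and $u$, so the same lemma with $(a,b)=(2,2)$ applies to $\beta\alpha_2^{-1}$. It gives $\beta=t\alpha_2$ for a constant $t$, which is nonzero because $\alpha_4$ is. Thus $\alpha_2(q)\alpha_2(u)=t^{-1}\alpha_4(qu)$, so $\alpha_2$ is multiplicative, and Corollary~\ref{cor:reconstruct} applies.
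\end{proof}

\begin{theorem}[{\cite[Theorem~1.2]{LZ26}}]
Assume that $d\geq3$, $M\geq4$, $d\nmid M$ and $(d,M)\neq(3,4)$. Among smooth hypersurfaces of degree $d$ in $\PP^{M-1}$, a very general one is determined up to projective isomorphism by the rational Hodge structure on its primitive middle cohomology.
\end{theorem}

\begin{proof}
Outside the series $(d,M)=(4,4k+2)$ this is the theorem of Donagi \cite{Don83} and of Cox and Green \cite{CG90}; for the formulation with rational coefficients see the introduction of \cite{Voi22}.

For that series we use the following standard consequence of \cite{CG80,CDK95}, proved in \cite[Section~1.1]{Voi22}. Let $X_f$ be very general, let $X_g$ be smooth, and suppose that $H^{M-2}_\prim(X_f,\Q)\simeq H^{M-2}_\prim(X_g,\Q)$ as Hodge structures. Then there are linear isomorphisms $(R_g)_j\to(R_f)_j$, for $j=d$ and for $j=(q+1)d-M$ with $0\leq q\leq M-2$, compatible with the products
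\[
 R_d\otimes R_{(q+1)d-M}\longrightarrow R_{(q+2)d-M}.
\]
For $d=4$, $M=4k+2$ and $q=k$, this is the hypothesis of Proposition~\ref{prop:ivhs}.
\end{proof}

\begin{thebibliography}{CDK95}

\bibitem[BFK14]{BFK14} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014), 1--111.

\bibitem[BO01]{BO01} A.~Bondal and D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. \textbf{125} (2001), 327--344.

\bibitem[CDK95]{CDK95} E.~Cattani, P.~Deligne and A.~Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. \textbf{8} (1995), 483--506.

\bibitem[CG80]{CG80} J.~Carlson and P.~Griffiths, \emph{Infinitesimal variations of Hodge structure and the global Torelli problem}, in: Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980, 51--76.

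\bibitem[CG90]{CG90} D.~Cox and M.~Green, \emph{Polynomial structures and generic Torelli for projective hypersurfaces}, Compositio Math. \textbf{73} (1990), 121--124.

\bibitem[DG84]{DG84} R.~Donagi and M.~Green, \emph{A new proof of the symmetrizer lemma and a stronger weak Torelli theorem for projective hypersurfaces}, J. Differential Geom. \textbf{20} (1984), 459--461.

\bibitem[Don83]{Don83} R.~Donagi, \emph{Generic Torelli for projective hypersurfaces}, Compositio Math. \textbf{50} (1983), 325--353.

\bibitem[FK18]{FK18} D.~Favero and T.~Kelly, \emph{Fractional Calabi--Yau categories from Landau--Ginzburg models}, Algebr. Geom. \textbf{5} (2018), 596--649.

\bibitem[HR19]{HR19} D.~Huybrechts and J.~V.~Rennemo, \emph{Hochschild cohomology versus the Jacobian ring and the Torelli theorem for cubic fourfolds}, Algebr. Geom. \textbf{6} (2019), 76--99.

\bibitem[LRZ26]{LRZ26} X.~Lin, J.~V.~Rennemo and S.~Zhang, \emph{IVHS via Kuznetsov components and categorical Torelli theorems for weighted hypersurfaces}, arXiv:2408.08266.

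\bibitem[LZ25]{LZ25} X.~Lin and S.~Zhang, \emph{Serre algebra, matrix factorizations and categorical Torelli theorem for hypersurfaces}, Math. Ann. \textbf{391} (2025).

\bibitem[LZ26]{LZ26} X.~Lin and S.~Zhang, \emph{Categorical Torelli and Fourier--Mukai partners of hypersurfaces}, arXiv:2611.05915.

\bibitem[Orl09]{Orl09} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in: Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. \textbf{270}, Birkh\"auser, 2009, 503--531.

\bibitem[Pir24]{Pir24} D.~Pirozhkov, \emph{Categorical Torelli theorem for hypersurfaces}, Bull. Lond. Math. Soc. \textbf{56} (2024).

\bibitem[Voi22]{Voi22} C.~Voisin, \emph{Schiffer variations and the generic Torelli theorem for hypersurfaces}, Compos. Math. \textbf{158} (2022), 89--122; section numbers refer to arXiv:2004.09310.

\end{thebibliography}

\end{document}
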